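# ITERATED INTEGRALS ALONG STAIRCASES AND DIHEDRAL GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nontrivial reduced path made of horizontal and vertical segments, whose iterated integrals of lengths $1,\dots,k-1$ all vanish, has at least $2k$ segments. I show that this bound is attained for every $k\ge 2$, even by the difference of two monotone staircases, and find all extremal paths. Paths with integer sides represent elements of the $k$-th term of the lower central series of the free group of rank two. For them equality is possible only when $k=2,3,4,6$, and the constant $2$ can be replaced asymptotically by $5/2$. This answers a question of Keren in rank two.

## §0. Introduction and summary

**0.1. Words deep in the lower central series.** Let $F$ be the free group on $x,y$, and $\gamma_k(F)$ its lower central series. For $k\ge2$, a nontrivial element of $\gamma_k(F)$ is conjugate to a word

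$$
w=x^{a_1}y^{b_1}\cdots x^{a_N}y^{b_N},\qquad a_jb_j\ne 0. \tag{0.1}
$$

The number $T(w)=2N$ is called its number of cyclic syllables. How small can it be?

Improving an estimate of Fox [Fo], Malestein and Putman [MP] showed that at least $k$ syllables are needed. Keren [Ke] recently proved that $T(w)\ge 2k$, in free groups of any rank. He exhibited words attaining this bound for $k=2,3,4$, and asked whether the constant $2$ can be improved for large $k$. In the opposite direction, the work of Elkasapy and Thom ([ET], [E]) gives words with $O(k^{1.45})$ syllables.

**0.2. Paths and their iterated integrals.** The question makes sense for real exponents as well. Then (0.1) is a broken line in the plane with sides parallel to the axes. The condition $w\in\gamma_k$ is replaced by the vanishing of all iterated integrals of $dx,dy$ of lengths $1,\dots,k-1$ along it. The generating series of these integrals, introduced by Chen [Ch], is called the *signature*.

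The signature determines a reduced path, and one wants to know how many of its levels are needed: see [HL] for lattice paths and [LX] for paths parallel to the axes. The known sufficient number is linear in the number of segments. The known obstructions were much weaker. Consider *staircases*, that is, words with positive exponents. As far as I know, the smallest pairs of distinct staircases agreeing in $k$ levels were those of Dudík and Schulman [DS], with $\exp(O(\log^2k))$ segments.

**0.3. Main results.** For $K=\mathbf Z$ or a subfield $K\subset\mathbf C$, denote by $T_K(k)$ the least number of cyclic syllables of a nontrivial word with exponents in $K$ whose signature is $1$ modulo terms of degree $\ge k$. Clearing denominators shows that $T_{\mathbf Z}=T_{\mathbf Q}$.

**Theorem A.** *For every $k\ge2$ we have $T_{\mathbf R}(k)=T_{\mathbf C}(k)=2k$. Moreover, there are two distinct staircases, with $k$ segments each, whose signatures agree in all degrees $<k$. Degrees $\le k$ always suffice to distinguish two such staircases.*

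**Theorem B.** *Up to conjugation and rescaling of the axes, the words attaining the bound $2k$ are the dihedral words (2.1). In particular, $T_{\mathbf Z}(k)=2k$ if and only if $k\in\{2,3,4,6\}$.*

**Theorem C.** *If $1\neq w\in\gamma_k(F)$, $k\ge 2$, and $T(w)=2N$, then*

$$
T(w)\ \ge\ \frac{5k-1}{2}-\tau(N), \tag{0.2}
$$

*where $\tau(N)$ is the number of divisors of $N$. Hence $T_{\mathbf Z}(k)\ge (5/2-o(1))\,k$.*

Thus Keren's constant can be improved, but no argument valid for real exponents can improve it. The true order of growth of $T_{\mathbf Z}(k)$ is not determined here.

**0.4. Summary of this paper.** In §1, I regard iterated integrals as functions on the corners of the path and count their dimensions. This gives the bound $2k$ with an explicit nonnegative remainder. The inequality itself is Keren's. His proof, by unipotent matrices, works for complex exponents too, but it is the remainder that is used later.

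§2 contains the construction. The exponents are the roots of a dihedral group, evaluated at a variable point of the plane. The word collapses on each of the $k$ mirrors, and this forces its first $k-1$ levels to vanish. The same argument gives an identity of optimal length for polynomial maps to nilpotent groups.

Products of this shape are familiar as the two sides of the Yang–Baxter equation of a root system of rank two ([Che]). Fomin and Kirillov [FK] studied their exponential versions, and the cases $k=3,4$ are implicit there. The commutative shadow of the construction is the classical real solution of the Prouhet–Tarry–Escott problem by regular polygons. A crystallographic restriction similar to Theorem B occurs in discrete tomography ([GG]).

Theorem B is proved in §3. In §4, I show that whenever two consecutive terms of the remainder vanish, the corresponding space of iterated integrals is a representation of a dihedral group. Over $\mathbf Q$ there is room for few such representations, and Theorem C follows.

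## §1. Iterated integrals at the corners

**1.1. Setup.** Let $K\subset\mathbf C$ be a field. Denote by $F_K$ the free product of two copies of its additive group, written as $\{x^a\}$ and $\{y^b\}$. The signature is the homomorphism

$$
S:\ F_K\to K\langle\langle X,Y\rangle\rangle^{\times},\qquad S(x^a)=e^{aX},\quad S(y^b)=e^{bY},
$$

where $X,Y$ are free noncommuting variables. For $K=\mathbf R$ its coefficients are the iterated integrals along the corresponding path ([Ch]).

Let $\operatorname{ord}w$ be the lowest degree occurring in $S(w)-1$. By the theorem of Magnus [Mag], a word with integer exponents lies in $\gamma_k(F)$ if and only if $\operatorname{ord}w\ge k$.

The following properties are immediate from the definition.

(a) The order is unchanged by conjugation, and by multiplying all exponents of one letter by a nonzero constant.

(b) $\operatorname{ord}w^n=\operatorname{ord}w$ for $n\ge1$.

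(c) $\operatorname{ord}(uv^{-1})$ is the lowest degree in which $S(u)$ and $S(v)$ differ.

A nontrivial power of one letter has order $1$. Hence every nontrivial word of order $\ge2$ is conjugate to a word (0.1). In the rest of this section we fix such a word $w$, and $k\ge2$ with $\operatorname{ord}w\ge k$.

**1.2. Two filtered spaces.** Let $p_j$ and $q_j$ denote the beginning and the end of the syllable $x^{a_j}$. The syllable $y^{b_j}$ then leads from $q_j$ to $p_{j+1}$. These *corners* are positions in the word, and are distinct even if they occupy the same point of the plane.

Let $g(p_j)$, $g(q_j)$ be the signatures of the respective initial parts of $w$, so that

$$
g(q_j)=g(p_j)\,e^{a_jX},\qquad g(p_{j+1})=g(q_j)\,e^{b_jY}. \tag{1.1}
$$

Modulo terms of degree $\ge k$ we have $g(p_{N+1})=g(p_1)$. Therefore we can take $j\in\mathbf Z/N$. For a monomial $M$ of length $|M|\le k-1$, the coefficient of $M$ in $g$ is then a function $c_M$ on the cyclically ordered set $C$ of $2N$ corners.

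If $M$ does not end with $X$, then $c_M(p_j)=c_M(q_j)$. If $M$ does not end with $Y$, then $c_M(q_j)=c_M(p_{j+1})$. For $0\le d\le k-1$ put

$$
A_d=\operatorname{span}\{c_M:\ |M|\le d,\ M\text{ does not end with }X\},
$$

$$
B_d=\operatorname{span}\{c_M:\ |M|\le d,\ M\text{ does not end with }Y\}.
$$

The empty monomial is allowed, so both spaces contain the constants. We regard $f\in A_d$ as a function on the $x$-syllables, $f_j=f(p_j)$, and $h\in B_d$ as a function on the $y$-syllables, $h_j=h(q_j)$.

Define difference and averaging operators, which interchange the two kinds of functions:

$$
(\partial f)_j=\frac{f_{j+1}-f_j}{b_j},\qquad (\mu f)_j=\frac{f_{j+1}+f_j}{2},
$$

$$
(\partial h)_j=\frac{h_j-h_{j-1}}{a_j},\qquad (\mu h)_j=\frac{h_j+h_{j-1}}{2}.
$$

The kernel of $\partial$ consists of constants.

**1.3. Lemma.** *Assume that $M$ does not end with $Y$. Then*

$$
\partial c_{MY}=c_M,\qquad \partial c_{MYY}=\mu\, c_{MY}, \tag{1.2}
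$$

*each identity holding whenever the monomials in it have length $\le k-1$. The same is true with $X$ in place of $Y$.*

**Proof.** Since $M$ does not end with $Y$, (1.1) gives

$$
c_{MY}(p_{j+1})=c_{MY}(q_j)+b_j\,c_M(q_j),
$$

$$
c_{MYY}(p_{j+1})=c_{MYY}(q_j)+b_j\,c_{MY}(q_j)+\tfrac12 b_j^2\,c_M(q_j).
$$

The first line is the first identity. Put $f=c_{MY}$. The second line then reads

$$
(\partial c_{MYY})_j=f_j+\tfrac12(f_{j+1}-f_j)=(\mu f)_j .
$$

The calculation for $X$ is the same.

**1.4. The defects.** From (1.2) we get $B_d\subset\partial A_{d+1}$ and $A_d\subset\partial B_{d+1}$ for $0\le d\le k-2$. Put

$$
\delta_d=\dim\,(\partial A_{d+1}/B_d)+\dim\,(\partial B_{d+1}/A_d)\ \ge 0 .
$$

Since $A_1$ is spanned by $1,c_Y$, and $B_1$ by $1,c_X$, we have $\delta_0=0$.

**1.4.1. Proposition.** *We have*

$$
T(w)\ \ge\ 2k+\sum_{d=0}^{k-2}\delta_d . \tag{1.3}
$$

**Proof.** Put $n_d=\dim A_d+\dim B_d$. Applying $\partial$ to $A_{d+1}$ or $B_{d+1}$ lowers the dimension by exactly one. Hence

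$$
n_{d+1}=n_d+2+\delta_d . \tag{1.4}
$$

Now $n_0=2$, so $n_{k-1}$ is the right hand side of (1.3). On the other hand, $A_{k-1}$ and $B_{k-1}$ each consist of functions on $N$ syllables, so $n_{k-1}\le 2N$.

**1.4.2. Proposition.** *Let $1\le d\le k-2$ and $\delta_{d-1}=\delta_d=0$. Then*

$$
\mu A_d\subset B_d,\qquad \mu B_d\subset A_d . \tag{1.5}
$$

**Proof.** Let $f\in A_d$. Since $\delta_{d-1}=0$, we have $\partial f\in B_{d-1}$. Write $\partial f=\sum\lambda_Mc_M$, where $|M|\le d-1$ and $M$ does not end with $Y$. By the first identity (1.2),

$$
f=\lambda+\sum\lambda_M\,c_{MY}
$$

for some constant $\lambda$. By the second one,

$$
\mu f=\lambda+\sum\lambda_M\,\partial c_{MYY}.
$$

The last sum lies in $\partial A_{d+1}$, which equals $B_d$ because $\delta_d=0$. The other inclusion is symmetric.

## §2. Dihedral words

**2.1. Definition.** Let $k\ge2$. Choose $\omega\in\mathbf C$ such that $\omega^2$ is a primitive root of unity of order $k$; then $\omega^k=\pm1$. Put $z_m=x$ for odd $m$, and $z_m=y$ for even $m$. For $(P,Q)\in\mathbf C^2$, the *dihedral word* is

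$$
W(P,Q)=z_1^{e_1}z_2^{e_2}\cdots z_{2k}^{e_{2k}},\qquad e_m=P\omega^m+Q\omega^{-m}. \tag{2.1}
$$

Both $z_m$ and $e_m$ are defined for all $m\in\mathbf Z$ and have period $2k$.

**2.2. Theorem.** *For all $P,Q$ we have $\operatorname{ord}W(P,Q)\ge k$. If no $e_m$ vanishes, then $W(P,Q)$ has $2k$ cyclic syllables and order exactly $k$.*

**Proof.** For $c=1,\dots,k$, the equation $e_c=0$ defines the line $Q=-\omega^{2c}P$. These $k$ lines are distinct. I claim that $W(P,Q)=1$ on each of them.

In fact,

$$
e_{c+j}+e_{c-j}=(\omega^j+\omega^{-j})\,e_c,\qquad e_{c+k}=\pm e_c .
$$

If $e_c=0$, it follows that $e_{c+j}=-e_{c-j}$ for all $j$, and that $e_{c+k}=0$. Moreover, $z_{c+j}=z_{c-j}$. By periodicity, $W$ is conjugate to

$$
\bigl(z_{c-k+1}^{e_{c-k+1}}\cdots z_{c-1}^{e_{c-1}}\bigr)\ z_c^{e_c}\ \bigl(z_{c+1}^{e_{c+1}}\cdots z_{c+k-1}^{e_{c+k-1}}\bigr)\ z_{c+k}^{e_{c+k}} .
$$

The two factors outside the brackets are trivial, and the two brackets are mutually inverse. This proves the claim.

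The exponents $e_m$ are linear forms in $P,Q$. Hence the coefficient in $S(W(P,Q))$ of a monomial of length $d\ge1$ is a homogeneous polynomial of degree $d$ in $P,Q$. It vanishes on $k$ distinct lines, so for $d<k$ it is identically zero.

If no $e_m$ vanishes, (2.1) has the form (0.1) with $N=k$. By (1.3), its order cannot exceed $k$.

**2.3. Proof of Theorem A.** The lower bound is (1.3). For the upper bound, fix $0<\theta<\pi/k$ and take

$$
\omega=e^{\pi i/k},\qquad P=\frac{e^{-i\theta}}{2i},\qquad Q=-\frac{e^{i\theta}}{2i}.
$$

Then $e_m=\sin(m\pi/k-\theta)$. These numbers are positive for $1\le m\le k$, and $e_{m+k}=-e_m$. Hence $T_{\mathbf R}(k)=T_{\mathbf C}(k)=2k$.

Moreover, $W=uv^{-1}$, where

$$
u=z_1^{e_1}z_2^{e_2}\cdots z_k^{e_k},\qquad v=z_{2k}^{e_k}\,z_{2k-1}^{e_{k-1}}\cdots z_{k+1}^{e_1}. \tag{2.2}
$$

Both are staircases with $k$ segments. The first begins with $x$, the second with $y$. By 1.1(c), their signatures agree in all degrees $<k$.

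Finally, let $u\ne v$ be any words with at most $k$ syllables each. Then $uv^{-1}$ is nontrivial and has at most $2k$ cyclic syllables. By (1.3), its order is at most $k$.

**2.4. A variant: polynomial maps.** Consider a map $g$ from $\mathbf R$ to the group of noncommutative real formal series with constant term $1$. Call it *polynomial* if each coefficient of degree $d$ in $g(\nu)$ is a polynomial in $\nu$ of degree $\le d$. The map $\nu\mapsto g(\nu)^{-1}$ is then polynomial as well.

Taking $k$ successive differences produces an identity with $2^k$ factors, satisfied by all such maps modulo degree $k$. There is a much shorter one.

**2.4.1. Proposition.** *For every polynomial map $g$ and every real $\varphi$, modulo terms of degree $\ge k$ we have*

$$
\prod_{m=1}^{2k} g\bigl(\cos(\varphi+m\pi/k)\bigr)^{(-1)^m}\equiv 1, \tag{2.3}
$$

*the factors being ordered by increasing $m$.*

**Proof.** Put $\alpha=\pi/k$, and replace the arguments by the linear forms $\nu_m=s\cos m\alpha-t\sin m\alpha$. The coefficients of degree $d$ of the product become polynomials of degree $\le d$ in $s,t$.

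On the line

$$
s\sin\bigl((c+\tfrac12)\alpha\bigr)+t\cos\bigl((c+\tfrac12)\alpha\bigr)=0
$$

we have $\nu_{c+j}=\nu_{c+1-j}$ for all $j$. The corresponding factors carry opposite exponents. Hence the cyclic conjugate in which $m$ runs from $c-k+1$ to $c+k$ cancels completely, from the middle outwards.

For $c=1,\dots,k$ these lines are distinct. Therefore the coefficients of degrees $1,\dots,k-1$ vanish identically. It remains to put $s=\cos\varphi$, $t=\sin\varphi$.

**Remark.** For general $\varphi$ the $2k$ arguments in (2.3) are distinct, and their number is optimal in the following sense. Suppose that $\prod g(\nu_i)^{\varepsilon_i}\equiv1$ for all polynomial $g$, where $\varepsilon_i=\pm1$. Taking $g=e^X$ and $g=\exp(\nu^dX^d)$, we get $\sum\varepsilon_i\nu_i^d=0$ for $0\le d<k$. If there are fewer than $2k$ factors, Newton's formulas show that the arguments with the two signs form the same multiset.

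## §3. The case of equality

**3.1. Theorem.** *Let $w$ be a word (0.1) with complex exponents, $N=k\ge2$, and $\operatorname{ord}w\ge k$. Then, after multiplying all $b_j$ by a nonzero constant, $w$ becomes a dihedral word (2.1).*

**Proof.** For $k=2$ we have $a_2=-a_1$, $b_2=-b_1$, and we can take $\omega=i$. Let $k\ge3$.

By (1.3), all $\delta_d$ vanish. Apply (1.5) with $d=1$ to $\eta=c_Y\in A_1$ and $\xi=c_X\in B_1$. We get constants $r,r',r_0,r_0'$ such that

$$
\eta_j+\eta_{j+1}=r\,\xi_j+r_0,\qquad \xi_{j-1}+\xi_j=r'\eta_j+r_0'.
$$

Since $\eta_{j+1}-\eta_j=b_j$ and $\xi_j-\xi_{j-1}=a_j$, taking differences gives

$$
b_{j-1}+b_j=r\,a_j,\qquad a_j+a_{j+1}=r'\,b_j\qquad(j\in\mathbf Z/k). \tag{3.1}
$$

Suppose that $r=0$. Then $k$ is even and $b_j=(-1)^jb$ with $b\neq0$. Multiply the second equation (3.1) by $(-1)^j$ and sum over $j$. We get $0=r'kb$, so that $r'=0$. Hence $w$ is a power of a word with four syllables. By 1.1(b) and (1.3) its order is at most $2$, which is a contradiction. Thus $r\ne0$, and similarly $r'\ne0$.

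Choose $\rho$ with $\rho^2=r'/r$. Put $e_{2j-1}=a_j$, $e_{2j}=\rho b_j$, and $\kappa=\rho r=r'/\rho$. Then (3.1) becomes

$$
e_{m-1}+e_{m+1}=\kappa\,e_m\quad(m\in\mathbf Z/2k),\qquad \kappa^2=rr'. \tag{3.2}
$$

Expand $e$ in the characters of $\mathbf Z/2k$. Equation (3.2) shows that $e_m=P\omega^m+Q\omega^{-m}$, where $\omega^{2k}=1$ and $\omega+\omega^{-1}=\kappa$.

Let $n$ be the order of $\omega^2$; it divides $k$. The sequence $e_m$ has period $2n$, so $w=w_1^{k/n}$ with $T(w_1)=2n$. By 1.1(b), $\operatorname{ord}w_1\ge k$. Now (1.3) gives $n\ge k$, and hence $n=k$.

**3.2. Proof of Theorem B.** The first statement is Theorem 3.1 together with Theorem 2.2.

Assume that $k\ge3$ and that the exponents of an extremal word are rational. Then $r,r'$ in (3.1) are rational, and by (3.2) so is

$$
\omega^2+\omega^{-2}=rr'-2 .
$$

Thus a primitive root of unity of order $k$ has degree at most $2$ over $\mathbf Q$. This forces $k\in\{3,4,6\}$.

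Conversely, for $k=2$ the commutator $xyx^{-1}y^{-1}$ is extremal. For $k=3,4,6$ take, respectively,

$$
x\,y^2\,x\,y^{-1}x^{-2}y^{-1},\qquad x^3y^2\,x\,y^{-1}x^{-3}y^{-2}x^{-1}y,
$$

$$
x\,y^4x^3y^5x^2y\;x^{-1}y^{-4}x^{-3}y^{-5}x^{-2}y^{-1}. \tag{3.3}
$$

These words satisfy (3.1) with $(r,r')=(1,1)$, $(1,2)$, $(3,1)$. Choosing $\rho>0$, we get (3.2) with $\kappa=2\cos(\pi/k)$. Hence after rescaling they are dihedral words with $\omega=e^{\pi i/k}$, and Theorem 2.2 applies.

**Remark.** The words for $k=3,4$ are the ones found by computer in [Ke]. The four cases $k=2,3,4,6$ correspond to the root systems $A_1\times A_1$, $A_2$, $B_2$, $G_2$.

## §4. Rational exponents

**4.1. The action on corners.** We return to the notation of §1. Consider $A_d$ and $B_d$ as spaces of functions on the set $C$ of corners, and put $V_d=A_d+B_d$.

A function in $A_d\cap B_d$ takes the same value at any two neighbouring corners, so it is constant. Hence $\dim V_d=n_d-1$, and by (1.4),

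$$
0\ne V_0\subsetneq V_1\subsetneq\dots\subsetneq V_{k-1}. \tag{4.1}
$$

Let $\iota_x$ be the involution of $C$ interchanging $p_j$ and $q_j$ for all $j$. Let $\iota_y$ be the one interchanging $q_j$ and $p_{j+1}$. Their composition $R=\iota_y\iota_x$ sends $p_j$ to $p_{j+1}$ and $q_j$ to $q_{j-1}$. Thus the space $K^C$ of all functions on $C$ is the sum of two regular representations of the cyclic group $\langle R\rangle$ of order $N$.

**4.2. Lemma.** *If $1\le d\le k-2$ and $\delta_{d-1}=\delta_d=0$, then $V_d$ is stable with respect to $R$.*

**Proof.** Elements of $B_d$ are fixed by $\iota_y$. For $f\in A_d$ we have

$$
f\circ\iota_y=2\mu f-f,
$$

and this lies in $V_d$ by (1.5). Hence $V_d$ is stable with respect to $\iota_y$. By symmetry, it is stable with respect to $\iota_x$.

**4.3. Proof of Theorem C.** Take $K=\mathbf Q$. The regular representation of a cyclic group of order $N$ over $\mathbf Q$ has $\tau(N)$ irreducible constituents, one for each cyclotomic factor of $t^N-1$. Hence the $\langle R\rangle$-module $\mathbf Q^C$ has length $2\tau(N)$. It follows that at most $2\tau(N)$ members of the chain (4.1) are stable with respect to $R$.

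The space $V_0$ is one of them. By Lemma 4.2, at most $2\tau(N)-1$ of the values $d=1,\dots,k-2$ can therefore satisfy $\delta_{d-1}+\delta_d=0$. Consequently,

$$
2\sum_{d=0}^{k-2}\delta_d\ \ge\ \sum_{d=1}^{k-2}(\delta_{d-1}+\delta_d)\ \ge\ k-1-2\tau(N).
$$

Substituting this into (1.3), we obtain (0.2). The asymptotic statement follows because $\tau(N)\le2\sqrt N$.

**4.4. Concluding remarks.** Over a number field of degree $D$, a cyclotomic polynomial has at most $D$ irreducible factors. Therefore (0.2) remains true with $D\tau(N)$ in place of $\tau(N)$. In particular, for any fixed number field $K$, the equality $T_K(k)=2k$ holds for only finitely many $k$.

The argument of this section uses only the spaces $V_d$ that are exactly stable. It gives no information when all defects are positive but bounded, and it does not decide whether $T_{\mathbf Z}(k)/k$ is unbounded.
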